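\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Isometric Liftings and a Wold Theorem for Bi-Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 47A15. Secondary: 47A13, 47A20, 47A45, 32A35}
\keywords{Bi-isometry, invariant subspace, bidisk, isometric lifting,
Wold representation, similarity}

\begin{abstract}
We determine which pairs of commuting isometries occur on the
invariant subspaces of a vector-valued Hardy space over the bidisk,
assuming only that the unitary extension of the pair has finite
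multiplicity $r$. The answer is a regularity condition of the kind
used in prediction theory, and $r$ coordinates always suffice. Thus
the Beurling--Lax--Halmos theorem has an analogue for every invariant
subspace of finite fiber dimension. These results follow from an
existence theorem for isometric intertwining liftings. In multiplicity
one we also obtain a similarity criterion with the exact constant.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe the restrictions of a unilateral shift
to its invariant subspaces. By the theorem of von Neumann and Wold, an
isometry $V$ on $\mathfrak H$ is such a restriction exactly when
$\bigcap_N V^N\mathfrak H=\{0\}$. By the theorem of Beurling, Lax and
Halmos, an invariant subspace whose boundary values fill out spaces of
dimension $r$ can be realized with $r$ coordinates, however large the
multiplicity of the original shift may be. In Wold's language, a
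regular stationary process of rank $r$ is a one-sided moving average
of $r$ white noises.

For a bi-isometry, that is, a pair of commuting isometries, general
models were constructed by Berger, Coburn and Lebow \cite{BCL} and by
Bercovici, Douglas and Foias \cite{BDF}. These models do not tell us
which bi-isometries occur on the invariant subspaces of
$H^2(\mathbb D^2)\otimes\mathfrak E$. It is pointed out in \cite{BDF}
that describing invariant subspaces amounts to finding the isometric
operators among the intertwining liftings of a given contraction, and
conditions for the existence of such liftings in one variable are
studied in \cite{BDF2}. Doubly commuting restrictions are well
understood \cite{Slo,Man,SSW}. There are also tests for the unitary
equivalence of two given invariant subspaces \cite{ACD,DY}, and a
description of invariant subspaces by means of inner functions of one
variable \cite{MMSS}; see \cite{Yang} for a survey. For a cyclic
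bi-isometry the problem concerns boundary moduli of analytic
functions. Here the classical sufficient condition is lower
semicontinuity, due to Rudin \cite[Section 3.5]{Rudin} and extended to
other settings by Aleksandrov \cite{Alek}. Outer and polynomial
factors are treated in \cite{Sol,GW}. A general invariant subspace,
however, need not be finitely generated, and it need not contain a
nonzero bounded function \cite{Rudin}.

In this paper we solve the problem for all bi-isometries whose unitary
extension has finite multiplicity. This class includes all finitely
generated bi-isometries, as well as those acting on the invariant
subspaces of $H^2(\mathbb D^2)\otimes\mathbb C^d$. No boundedness,
continuity or finite generation is assumed.

In Section 2 we introduce regular bi-isometries. Regularity means that
the remote part of the space is of no help in approximating given
vectors in an $L^1$ norm. We show that it is equivalent to the
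existence of almost isometric intertwining maps into Hardy spaces. The
difficulty is to pass from these to an isometry, because they
typically tend weakly to zero.

Section 3 contains the tool which overcomes this difficulty. It is an
F.~and M.~Riesz theorem for an arbitrary linear manifold in a
vector-valued Hardy space. Its proof uses outer functions on the two
coordinate disks through a point, and it is here that we need the
number of isometries to be two. We derive an approximation theorem
from it by the duality method of Bishop \cite{Bishop}. The use of
nonanalytic multipliers is in the spirit of the tight algebras of Cole
and Gamelin \cite{CG}.

In Section 4 we prove the isometric lifting theorem, Theorem
\ref{thm:lifting}. The addition of terms of high frequency comes from
the constructions of Rudin and Aleksandrov, and the use of points of
continuity is borrowed from the theory of differential inclusions
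\cite{Kirch}. Section 5 contains the analogues of the two classical
theorems (Theorem \ref{thm:wold} and Corollary \ref{cor:blh}) and the
similarity criterion. The examples in Section 6 show that several
natural improvements of these results are false. We do not settle the
case of infinite multiplicity, and we make no assertion about three or
more isometries.

\section{Preliminaries about regular bi-isometries}

All Hilbert spaces are complex and separable. Let $\mathbb
V=(V_0,V_1)$ be a bi-isometry on $\mathfrak H\ne\{0\}$, and let
$\mathbb U=(U_0,U_1)$ be its minimal unitary extension, acting on
$\widetilde{\mathfrak H}$. We write
$U^\alpha=U_0^{\alpha_0}U_1^{\alpha_1}$ for $\alpha\in\mathbb Z^2$.
The union of the spaces $U^\alpha\mathfrak H$ is dense in
$\widetilde{\mathfrak H}$. The \emph{spectral multiplicity} of
$\mathbb V$ is the least number of vectors which generate
$\widetilde{\mathfrak H}$ as a reducing subspace for $\mathbb U$. We
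denote by $\mathcal I(\mathbb V,\mathbb W)$ the space of bounded
operators $X$ such that $XV_j=W_jX$ for $j=0,1$. Such an operator
extends uniquely, with the same norm and the same lower bound, to an
operator intertwining the minimal unitary extensions; see
\cite[Section 2]{BDF}. We use the same letter for the extension.

Normalized Lebesgue measure on $\mathbb T^2$ is denoted by $m$, and on
$\mathbb T$ by $m_1$. Unless the disk is indicated, the symbols $H^p$,
$H^2(\mathfrak E)$ and $L^2(\mathfrak E)$ refer to two variables.
Multiplication by $z_0$ and $z_1$ on $H^2(\mathfrak E)$ is the doubly
commuting bi-shift $\mathbb S_{\mathfrak E}$, written $\mathbb S_d$
when $\mathfrak E=\mathbb C^d$. Its restrictions to invariant
subspaces are called its \emph{parts}. The Poisson kernel at
$\lambda\in\mathbb D^2$ is
\begin{equation}\label{eq:poisson}
P_\lambda(\zeta)=P_{\lambda_0}(\zeta_0)P_{\lambda_1}(\zeta_1)
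=\prod_{j=0}^1
\frac{(1-|\lambda_j|^2)\,\zeta_j}
{(\zeta_j-\lambda_j)(1-\overline{\lambda_j}\zeta_j)},
\qquad\zeta\in\mathbb T^2.
\end{equation}
We use two facts from \cite[Chapters 2 and 3]{Rudin}. A nonzero
function in $H^p$, $p>0$, has nonzero radial limits almost everywhere.
If $\tau$ is a finite measure on $\mathbb T^2$, then $\int
P_{t\zeta}\,d\tau\to(d\tau/dm)(\zeta)$ as $t\uparrow1$, for almost
every $\zeta$.

Given a linear manifold $\mathfrak M\subset L^2(\mathfrak E)$, choose
a dense sequence $(f_n)$ in $\mathfrak M$, and let $\mathfrak
M(\zeta)$ be the closed span of the vectors $f_n(\zeta)$. Every
$f\in\mathfrak M$ satisfies $f(\zeta)\in\mathfrak M(\zeta)$ almost
everywhere. The reducing subspace generated by $\mathfrak M$ consists
of all the functions in $L^2(\mathfrak E)$ with this property. If
$\mathfrak M\subset H^2(\mathfrak E)$, every $s\times s$ minor formed
from the coordinates of the functions $f_n$ belongs to $H^{2/s}$.
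Therefore $\dim\mathfrak M(\zeta)$ is almost everywhere equal to a
constant, the \emph{fiber dimension} of $\mathfrak M$. For an
invariant subspace $\mathfrak M$, this constant is the spectral
multiplicity of $\mathbb S_{\mathfrak E}|\mathfrak M$.

We say that $\mathbb V$ is \emph{absolutely continuous} if the joint
spectral measure of $\mathbb U$ is absolutely continuous with respect
to $m$. In this case we may assume that $\mathfrak H$ is an invariant
subspace of $L^2(\mathfrak F)$, where $\dim\mathfrak F$ is the
spectral multiplicity. The elements of $\mathcal I(\mathbb V,\mathbb
S_{\mathfrak E})$ are then the bounded measurable fields of operators
$X(\zeta):\mathfrak H(\zeta)\to\mathfrak E$ such that $X\mathfrak
H\subset H^2(\mathfrak E)$, and $\|X\|$ is the essential supremum of
$\|X(\zeta)\|$.

Assume that $\mathbb V$ is absolutely continuous, and let
$x=(x_1,\dots,x_d)\in\widetilde{\mathfrak H}^d$. We view $x(\zeta)$ as
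the operator from $\mathbb C^d$ to $\mathfrak H(\zeta)$ with columns
$x_j(\zeta)$, and we set
\[
\|x\|_1=\int\tr\big((x^*x)^{1/2}\big)\,dm.
\]
This norm depends only on $\mathbb V$, since the matrix $x^*x$ is the
spectral density determined by
$\int\zeta^\alpha(x^*x)_{ij}\,dm=\langle U^\alpha x_j,x_i\rangle$. For
$N\ge0$, let $\mathfrak R_N$ be the linear span of the spaces
$U^\alpha\mathfrak H$ with $\alpha\in\mathbb Z^2$ and
$\max\{\alpha_0,\alpha_1\}>N$. The numbers
\[
\rho_N(x)=\inf\{\|x-y\|_1:y\in\mathfrak R_N^d\}
\]
increase to a limit $\rho(x)\le\|x\|_1$. We say that $\mathbb V$ is
\emph{regular} if it is absolutely continuous and
\[
\rho(x)=\|x\|_1,\qquad x\in\mathfrak H^d,\ d\ge1.
\]

\begin{lem}\label{lem:duality}
Let $\mathbb V$ be absolutely continuous, and let
$x\in\widetilde{\mathfrak H}^d$.
\begin{enumerate}
\item[{\rm(1)}] The number $\rho_N(x)$ is the maximum of
$\re\int(\overline{\zeta_0\zeta_1})^N\tr(Xx)\,dm$ over all
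contractions $X\in\mathcal I(\mathbb V,\mathbb S_d)$.
\item[{\rm(2)}] We have $\rho(x)\ge\|Yx\|_1$ for every $k\ge1$ and
every contraction $Y\in\mathcal I(\mathbb V,\mathbb S_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
The linear functionals on $\widetilde{\mathfrak H}^d$ dominated by
$\|\cdot\|_1$ are those of the form $y\mapsto\int\tr(Zy)\,dm$, where
$Z(\zeta):\mathfrak H(\zeta)\to\mathbb C^d$ is a measurable field of
contractions. Such a functional annihilates $\mathfrak R_N^d$ if and
only if $\int\zeta^\alpha Zh\,dm=0$ whenever $h\in\mathfrak H$ and
$\max\{\alpha_0,\alpha_1\}>N$. This means that
$(\zeta_0\zeta_1)^NZ\mathfrak H\subset H^2(\mathbb C^d)$, so (1)
follows from the Hahn--Banach theorem.

To prove (2), let $Yx=J|Yx|$ be the pointwise polar decomposition, and
let $J_N$ be the Fej\'er mean of $J$ of degree $N$ in each variable.
Then $(\zeta_0\zeta_1)^NJ_N^*Y$ is a contraction in $\mathcal
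I(\mathbb V,\mathbb S_d)$. Hence
$\rho_N(x)\ge\re\int\tr(J_N^*Yx)\,dm$, and the right side tends to
$\|Yx\|_1$.
\end{proof}

\begin{prop}\label{pro:regular}
The following conditions on a bi-isometry $\mathbb V$ are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $\mathbb V$ is regular.
\item[{\rm(2)}] There are integers $k_n$ and contractions
$Y_n\in\mathcal I(\mathbb V,\mathbb S_{k_n})$ such that
$\|Y_nh\|\to\|h\|$ for every $h\in\mathfrak H$.
\end{enumerate}
In particular, every part of a doubly commuting bi-shift is regular.
\end{prop}

\begin{proof}
Assume (2). Then $Y_n^*Y_n\to I$ strongly on $\widetilde{\mathfrak
H}$. Each $Y_n$ vanishes on the singular summand of $\mathbb U$, so
this summand is zero. For $x\in\mathfrak H^d$, the matrices
$(Y_nx)^*(Y_nx)$ are dominated by $x^*x$ and converge to it in
measure. Thus $\|Y_nx\|_1\to\|x\|_1$, and (1) follows from Lemma
\ref{lem:duality}(2).

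Assume (1), fix $x\in\mathfrak H^d$, and write $x=Jp$, where
$p=(x^*x)^{1/2}$ and $J$ is a field of partial isometries. By Lemma
\ref{lem:duality}(1), there are fields of contractions $Z_N$ such that
$(\zeta_0\zeta_1)^NZ_N\in\mathcal I(\mathbb V,\mathbb S_d)$ and
$\re\int\tr(Z_Nx)\,dm\to\int\tr p\,dm$. In the Hilbert--Schmidt norm
we have
\[
\|(Z_NJ-I)p^{1/2}\|_{HS}^2\le2\tr p-2\re\tr(Z_Nx).
\]
Therefore $Z_Nx\to p$ in measure, and also in $L^2$ by dominated
convergence. The $j$th column of $p$ has the same norm as $x_j$, so
$\|Z_Nx_j\|\to\|x_j\|$ for each $j$. We obtain (2) by applying this to
the initial segments of a dense sequence in $\mathfrak H$.

For a part of $\mathbb S_{\mathfrak E}$, condition (2) is satisfied by
finite rank projections of $\mathfrak E$ increasing to the identity.
\end{proof}

\begin{lem}\label{lem:left}
Let $\mathbb V$ be regular, with finite spectral multiplicity $r$, and
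realize $\mathfrak H$ in $L^2(\mathbb C^r)$. Then
$\widetilde{\mathfrak H}=L^2(\mathbb C^r)$. For every $\eta>0$ there
are an integer $k$, a contraction $Y\in\mathcal I(\mathbb V,\mathbb
S_k)$, a set $\Gamma\subset\mathbb T^2$ with $m(\Gamma)>1-\eta$, and a
measurable matrix function $L$ on $\Gamma$ such that $LY=I$ and
$\|L\|\le1+\eta$ on $\Gamma$.
\end{lem}

\begin{proof}
Take $Y_n$ as in Proposition \ref{pro:regular}, and let $\Pi(\zeta)$
be the projection of $\mathbb C^r$ onto $\mathfrak H(\zeta)$. Applying
the relation $\|Y_nx\|\to\|x\|$ to the columns of $\Pi$, we find that
$\int\tr(\Pi-Y_n^*Y_n)\,dm\to0$. Hence
$Y_n^*Y_n\ge(1+\eta)^{-2}\Pi$ on sets $\Gamma_n$ with
$m(\Gamma_n)\to1$. On $\Gamma_n$, the dimension of $\mathfrak
H(\zeta)$ equals the rank of $Y_n(\zeta)$, which is the fiber
dimension of $Y_n\mathfrak H$. It follows that $\dim\mathfrak
H(\zeta)$ is constant almost everywhere, and this constant must be
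$r$. Now set $Y=Y_n$, $\Gamma=\Gamma_n$ and $L=(Y^*Y)^{-1}Y^*$, with
$n$ large.
\end{proof}

\section{Multipliers with separated variables}

Denote by $\mathcal Q$ the closed linear span in $L^\infty(\mathbb
T^2)$ of the products $a(\zeta_0)b(\zeta_1)$, where $a,b\in
L^\infty(\mathbb T)$. This is a $C^*$-algebra containing $C(\mathbb
T^2)$. We write $\mathcal Q=C(\Omega)$ and $L^\infty(\mathbb
T)=C(\Omega_1)$. The inclusions into $\mathcal Q$ of $C(\mathbb T^2)$
and of the two copies of $L^\infty(\mathbb T)$ determine continuous
maps
\[
\pi:\Omega\to\mathbb T^2,\qquad\pi_0,\pi_1:\Omega\to\Omega_1.
\]
Measures on these spaces are finite regular Borel measures.
Integration against $m$ and $m_1$ defines measures $\widehat m$ on
$\Omega$ and $\widehat m_1$ on $\Omega_1$. We identify $L^1(\widehat
m)$ with $L^1(m)$, both being the completion of $\mathcal Q$ in the
same norm.

The image under $\pi$ of a measure singular to $\widehat m$ need not
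be singular to $m$. Our first lemma shows that outer functions of one
variable almost remove this defect.

\begin{lem}\label{lem:singular}
Let $\sigma$ be a positive measure on $\Omega$, singular to $\widehat
m$, and let $\eta>0$. There is a function
$\varphi(z)=\varphi_0(z_0)\varphi_1(z_1)$, with $\varphi_0,\varphi_1$
in the unit ball of $H^\infty(\mathbb D)$, which has the following
properties.
\begin{enumerate}
\item[{\rm(1)}] $|\varphi|=1$ outside a subset of $\mathbb T^2$ of
measure at most $2\eta$.
\item[{\rm(2)}] The absolutely continuous part of
$\pi_*(|\varphi|\sigma)$ has mass at most $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j=0,1$, choose a Borel set $N_j\subset\Omega_1$ with $\widehat
m_1(N_j)=0$ which carries the singular part of $(\pi_j)_*\sigma$. Let
$\sigma'$ be the restriction of $\sigma$ to
$\pi_0^{-1}(N_0)\cup\pi_1^{-1}(N_1)$, and set
$\sigma''=\sigma-\sigma'$ and $\nu=\widehat m+\sigma''$. Both measures
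$(\pi_j)_*\nu$ are absolutely continuous with respect to $\widehat
m_1$. The Fej\'er means $a_n,b_n$ of functions $a,b\in
L^\infty(\mathbb T)$ converge boundedly in $\widehat m_1$-measure, and
therefore $a_n(\zeta_0)b_n(\zeta_1)\to a(\zeta_0)b(\zeta_1)$ in
$L^1(\nu)$. Consequently $C(\mathbb T^2)$ is dense in $L^1(\nu)$.
Approximating the indicator of an $\widehat m$-null set which carries
$\sigma''$, we obtain $c_n\in C(\mathbb T^2)$ such that
\[
0\le c_n\le1,\qquad\int c_n\,dm\to0,\qquad
\int(1-c_n)\,d\pi_*\sigma''\to0.
\]
Thus $\pi_*\sigma''$ is singular to $m$.

Next choose compact sets $K_j\subset N_j$ with
$\sigma(\pi_j^{-1}(N_j\setminus K_j))\le\eta/4$. Since $\Omega_1$ is
totally disconnected, $K_j$ is contained in a closed and open set of
measure less than $\eta$. This set corresponds to a measurable set
$E_j\subset\mathbb T$ of the same measure. Fix $\kappa\in(0,1)$ with
$\kappa\|\sigma\|\le\eta/2$, and let $\varphi_j$ be an outer function
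of modulus $\kappa$ on $E_j$ and $1$ elsewhere. Then (1) holds and
$\int|\varphi|\,d\sigma'\le\eta$. Since $\pi_*(|\varphi|\sigma'')$ is
singular, (2) holds as well.
\end{proof}

Given a linear manifold $\mathfrak M\subset H^2(\mathbb C^k)$, denote
by $\mathcal K(\mathfrak M)$ the space of rows $c=[c_1,\dots,c_k]$
with entries in $\mathcal Q$ such that $c\,\mathfrak M\subset H^2$. It
contains all constant rows, but its elements need not be analytic. The
following result shows that it is large enough to detect all the
pointwise linear relations satisfied by $\mathfrak M$.

\begin{thm}\label{thm:riesz}
Let $\mu$ be a $\mathbb C^k$-valued measure on $\Omega$ such that
$\int c\,d\mu=0$ for every $c\in\mathcal K(\mathfrak M)$, and let
$\mu=g\,\widehat m+\mu_s$ be its Lebesgue decomposition. Then
$g(\zeta)\in\mathfrak M(\zeta)$ for almost every $\zeta\in\mathbb
T^2$.
\end{thm}

\begin{proof}
Let $s$ be the fiber dimension of $\mathfrak M$. There is nothing to
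prove if $s=k$, and $\mu=0$ if $s=0$, so we assume that $0<s<k$.
Choose a $k\times s$ matrix function $F$ whose columns belong to
$\mathfrak M$ and span $\mathfrak M(\zeta)$ almost everywhere. Fix a
set of $s+1$ row indices. For a $k\times s$ matrix $T$, define the row
$\Delta(T)$ by requiring that, for $v\in\mathbb C^k$, the number
$\Delta(T)v$ be the minor of $[T,v]$ in these rows. In this proof
matrices are given the Hilbert--Schmidt norm, so that
$\|\Delta(T)\|\le\|T\|^s$. Set $\delta=\Delta(F)$. For $f\in\mathfrak
M$, the function $\delta f\in H^{2/(s+1)}$ has zero boundary values,
and hence
\begin{equation}\label{eq:relation}
\delta(z)f(z)=0,\qquad z\in\mathbb D^2,\ f\in\mathfrak M.
\end{equation}
Since the set of rows is arbitrary, it suffices to prove that $\delta
g=0$ almost everywhere.

We first construct elements of $\mathcal K(\mathfrak M)$. Fix
$\lambda\in\mathbb D^2$ and consider the slices
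\[
F_0(z_0)=F(z_0,\lambda_1),\qquad F_1(z_1)=F(\lambda_0,z_1),
\]
whose entries belong to $H^2(\mathbb D)$. Let $u_j$ be the outer
function on $\mathbb D$ which is positive at $\lambda_j$ and has
modulus $(1+\|F_j-F(\lambda)\|)^{-s}$ on $\mathbb T$. Define
\[
d_\lambda(z)=u_0(z_0)u_1(z_1)
\big[\Delta(F_0(z_0))+\Delta(F_1(z_1))-\Delta(F(\lambda))\big].
\]
The row $u_j\Delta(F_j)$ has entries in $H^{2/s}(\mathbb D)$, and its
boundary values are bounded by $(1+\|F(\lambda)\|)^s$. Hence it is
bounded in $\mathbb D$ by the same constant. It follows that the
entries of $d_\lambda$ belong to $H^\infty\cap\mathcal Q$, and
\begin{equation}\label{eq:bound}
\|d_\lambda\|_\infty\le3(1+\|F(\lambda)\|)^s.
\end{equation}
On each of the disks $\{z_0=\lambda_0\}$ and $\{z_1=\lambda_1\}$, the
expression in brackets equals $\delta(z)$. If $f\in\mathfrak M$, the
function $d_\lambda f\in H^2$ therefore vanishes on both disks by
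\eqref{eq:relation}, and so it is divisible in $H^2$ by
$(z_0-\lambda_0)(z_1-\lambda_1)$. Formula \eqref{eq:poisson} now shows
that $P_\lambda d_\lambda\in\mathcal K(\mathfrak M)$.

Next we examine the value
$d_\lambda(\lambda)=u_0(\lambda_0)u_1(\lambda_1)\delta(\lambda)$. Set
\[
v_j(\lambda)=\int\|F_j-F(\lambda)\|^2P_{\lambda_j}\,dm_1
=\int\|F_j\|^2P_{\lambda_j}\,dm_1-\|F(\lambda)\|^2.
\]
Then $0\le-\log u_j(\lambda_j)\le s\,v_j(\lambda)^{1/2}$. In terms of
the Taylor coefficients of $F$,
\[
\int v_0(t\zeta)\,dm(\zeta)
=\sum_\alpha\|\widehat F(\alpha)\|^2\,t^{2\alpha_1}(1-t^{2\alpha_0}),
\]
which tends to zero as $t\uparrow1$. The same is true for $v_1$. Hence
there is a sequence $t_n\uparrow1$ such that
\begin{equation}\label{eq:value}
d_{t_n\zeta}(t_n\zeta)\to\delta(\zeta)\quad
\text{for almost every }\zeta.
\end{equation}

Fix $\eta>0$, take $\varphi$ from Lemma \ref{lem:singular} for
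$\sigma=|\mu_s|$, and set $h=\varphi g$ and
$\tau=\pi_*(|\varphi|\sigma)$. The row $\varphi P_\lambda d_\lambda$
belongs to $\mathcal K(\mathfrak M)$, so it is annihilated by $\mu$.
This gives
\[
\Big|\int P_\lambda d_\lambda h\,dm\Big|
\le\|d_\lambda\|_\infty\int P_\lambda\,d\tau.
\]
Since $\int P_\lambda d_\lambda\,dm=d_\lambda(\lambda)$, we deduce
that
\begin{equation}\label{eq:main}
|d_\lambda(\lambda)h(\zeta)|\le\|d_\lambda\|_\infty
\Big[\int P_\lambda\|h-h(\zeta)\|\,dm+\int P_\lambda\,d\tau\Big].
\end{equation}
Take $\lambda=t_n\zeta$. The first integral on the right, as a
function of $\zeta$, tends to zero in $L^1(m)$ because translation is
continuous in $L^1$. Along a subsequence it tends to zero almost
everywhere. The second integral tends to $d\tau/dm$ almost everywhere.
Thus \eqref{eq:bound}, \eqref{eq:value} and \eqref{eq:main} yield
$|\delta h|\le3(1+\|F\|)^s\,d\tau/dm$, whence
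\[
\int\frac{|\varphi|\,|\delta g|}{(1+\|F\|)^s}\,dm\le3\eta.
\]
As $\eta\to0$ we have $|\varphi|\to1$ in measure, and we conclude that
$\delta g=0$.
\end{proof}

We use this theorem in the following dual form.

\begin{prop}\label{pro:approx}
Let $\mathfrak M\subset H^2(\mathbb C^k)$ be a linear manifold, let
$\psi\in\mathcal Q$ be different from zero almost everywhere, and let
$\mathbf n$ be a norm on the $d\times k$ matrices. Consider a constant
$d\times k$ matrix $A_0$, a measurable $d\times k$ matrix function $A$
on $\mathbb T^2$, and a number $c>0$ such that
\[
\mathbf n(A_0)\le c,\qquad\mathbf n(A)\le c,\qquad
(A-A_0)\mathfrak M=\{0\}.
\]
For every $\eta>0$ there is a $d\times k$ matrix $D$ with rows in
$\mathcal K(\mathfrak M)$ such that $C=A_0+\psi D$ has the following
properties.
\begin{enumerate}
\item[{\rm(1)}] $\mathbf n(C)\le c+\eta$ almost everywhere.
\item[{\rm(2)}] $\int\mathbf n(C-A)\,dm\le\eta$.
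\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of matrices $C$ over $\mathcal Q$ such
that $\mathbf n(C)\le c$ and $\int\mathbf n(C-A)\,dm<\eta/2$. Observe
that a Borel function on $\Omega$ with values in the ball $\{\mathbf
n\le c\}$ can be approximated, in the $L^1$ norm of any given positive
measure, by continuous functions with values in the same ball. Indeed,
one composes arbitrary continuous approximants with the radial
retraction onto the ball. In particular, the convex set $\mathcal C$
is not empty.

It suffices to show that $\mathcal C$ is at distance zero, in the
uniform norm, from the affine space of matrices $A_0+\psi D$. If this
were false, the Hahn--Banach theorem would provide a $k\times d$
matrix $\mu$ of measures on $\Omega$ such that $\tr\int\psi D\,d\mu=0$
for all $D$ with rows in $\mathcal K(\mathfrak M)$, while
\begin{equation}\label{eq:separation}
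\re\tr\int(C-A_0)\,d\mu\ge1,\qquad C\in\mathcal C.
\end{equation}
Write $\mu=g\,\widehat m+\mu_s$. Each column of $\psi\mu$ annihilates
$\mathcal K(\mathfrak M)$. By Theorem \ref{thm:riesz}, the columns of
$\psi g$, and hence those of $g$, lie in $\mathfrak M(\zeta)$ almost
everywhere. Therefore $(A-A_0)g=0$.

Let $A'$ be a Borel function on $\Omega$ with $\mathbf n(A')\le c$,
equal to $A$ almost everywhere for $\widehat m$ and to $A_0$ almost
everywhere for $|\mu_s|$. Choose continuous functions $C_n$ with
$\mathbf n(C_n)\le c$ which converge to $A'$ in $L^1(\widehat
m+|\mu|)$. Then $C_n\in\mathcal C$ for large $n$, and
\[
\int(C_n-A_0)\,d\mu\to\int(A-A_0)g\,dm=0.
\]
This contradicts \eqref{eq:separation}.
\end{proof}

We need one more property of $\mathcal Q$. Douglas and Rudin \cite{DR}
proved that the functions $\overline\vartheta a$, with $\vartheta$
inner and $a\in H^\infty(\mathbb D)$, are norm dense in
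$L^\infty(\mathbb T)$. Applying this in each variable, and multiplying
the finitely many inner functions involved, we obtain the following
statement.

\begin{lem}\label{lem:DR}
Given a matrix $S$ over $\mathcal Q$ and $\eta>0$, there are an inner
function $\vartheta$ on $\mathbb D^2$ and a matrix $S'$ over
$H^\infty$ such that $\|S'-\vartheta S\|_\infty\le\eta$.
\end{lem}

\section{Construction of isometric liftings}

Let $\mathfrak N\subset H^2(\mathbb C^d)$ be an invariant subspace,
and let $B:\mathfrak H\to\mathfrak N^\perp$ be an operator. A
\emph{lifting} of $B$ is an operator $X\in\mathcal I(\mathbb V,\mathbb
S_d)$ such that $P_{\mathfrak N^\perp}X=B$. We will assume that
\begin{equation}\label{eq:psi}
\mathfrak N\supset\psi H^2(\mathbb C^d)\quad
\text{for some nonzero }\psi\in H^\infty\cap\mathcal Q.
\end{equation}
For instance, $\psi$ can be a function in the bidisk algebra, or a
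product of bounded analytic functions of one variable. When $\psi=1$
we have $B=0$, and every element of $\mathcal I(\mathbb V,\mathbb
S_d)$ is a lifting.

\begin{thm}\label{thm:lifting}
Let $\mathbb V$ be a regular bi-isometry of spectral multiplicity
$r\le d<\infty$, and let $\mathfrak N$ satisfy \eqref{eq:psi}. If $B$
has a lifting $X_0$ with $\|X_0\|<1$, then $B$ has an isometric
lifting. In fact, the isometric liftings form a dense $G_\delta$
subset of the set $\mathcal B$ of all contractive liftings of $B$,
with the weak operator topology.
\end{thm}

We keep these hypotheses for the rest of the section. By Lemma
\ref{lem:left}, the elements of $\mathcal B$ are $d\times r$ matrix
functions on $\mathbb T^2$. For such functions we write
$\|X\|_2^2=\int\tr(X^*X)\,dm$. The next lemma says that any room left
by a lifting inside the unit ball can be used, even if this room
depends on $\zeta$ in a merely measurable way.

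\begin{lem}\label{lem:room}
Let $X\in\mathcal B$, and let $Z$ be a measurable $d\times r$ matrix
function such that $\max_{w\in\mathbb T}\|X+wZ\|\le1$ almost
everywhere. For every $\varepsilon>0$ there is an inner function
$\vartheta$ with the following property: for each $N\ge0$, some
$X'\in\mathcal B$ satisfies
$\|X'-X-\zeta_0^N\vartheta Z\|_2\le\varepsilon$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$, and take $k,Y,\Gamma,L$ from Lemma
\ref{lem:left}. Consider the linear manifold
\[
\mathfrak M=\{Xh\oplus Yh\oplus0:h\in\mathfrak H\}
\subset H^2(\mathbb C^d\oplus\mathbb C^k\oplus\mathbb C^k).
\]
We write $d\times(d+2k)$ matrices in the corresponding block form, and
we define
\[
\mathbf n([T_1,T_2,T_3])=\|T_1\|+\max_{w\in\mathbb T}\|T_2+wT_3\|.
\]
Set $A_0=[I,0,0]$. Let $A=[0,XL,ZL]$ on $\Gamma$ and $A=A_0$
elsewhere. Then $\mathbf n(A_0)=1$ and $\mathbf n(A)\le1+\eta$.
Moreover, $(A-A_0)\mathfrak M=\{0\}$ because $LY=I$ on $\Gamma$.
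Proposition \ref{pro:approx} provides a matrix $D=[P,R,S]$ over
$\mathcal Q$ such that $(PX+RY)\mathfrak H\subset H^2(\mathbb C^d)$,
and such that $C=A_0+\psi D$ satisfies
\[
\mathbf n(C)\le1+2\eta,\qquad\int\mathbf n(C-A)\,dm\le\eta.
\]
Use Lemma \ref{lem:DR} to find an inner function $\vartheta$ and a
matrix $S'$ over $H^\infty$ with
$\|\psi\|_\infty\|S'-\vartheta S\|_\infty\le\eta$. Given $N$, set
$\theta=\zeta_0^N\vartheta$ and
\[
X''=X+\psi\,(PX+RY+\zeta_0^NS'Y).
\]
The function in parentheses maps $\mathfrak H$ into $H^2(\mathbb
C^d)$, so $X''$ is a lifting of $B$ by \eqref{eq:psi}.

To estimate $X''$, define
\[
\Lambda([T_1,T_2,T_3])=T_1X+(T_2+\theta T_3)Y.
\]
We have $\|\Lambda(T)\|\le\mathbf n(T)$ and
$\|X''-\Lambda(C)\|\le\eta$ almost everywhere. Also,
$\Lambda(A)=X+\theta Z$ on $\Gamma$, and $\Lambda(A)=X$ elsewhere.
Since $\|Z\|\le1$, it follows that
\[
\|X''\|\le1+3\eta,\qquad\int\|X''-X-\theta Z\|\,dm\le3\eta.
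\]
Finally, set
\[
X'=(1-t)X''+tX_0,\qquad t=\frac{3\eta}{1+3\eta-\|X_0\|}.
\]
Then $X'$ is a lifting of $B$ and $\|X'\|\le1$. The functions
$X'-X-\theta Z$ are uniformly bounded, and their $L^1$ norms tend to
zero with $\eta$, uniformly in $N$. The lemma follows when $\eta$ is
small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
The set $\mathcal B$ is bounded, closed and convex in the Hilbert
space with norm $\|\cdot\|_2$. It is therefore compact and metrizable
in the weak topology, and on $\mathcal B$ this topology coincides with
the weak operator topology. The function $X\mapsto\|X\|_2^2$ is lower
semicontinuous and at most equal to $r$. It equals $r$ exactly at the
isometries, which thus form a $G_\delta$ set. By Baire's theorem, the
points of continuity of this function are dense in $\mathcal B$. It
remains to show that every point of continuity $X$ is an isometry.

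Let $E$ be a constant $d\times r$ matrix of norm one, and define
\[
Z=\tfrac12(I-XX^*)^{1/2}E\,(I-X^*X)^{1/2}
\]
pointwise on $\mathbb T^2$. If $x\in\mathbb C^r$ and $y\in\mathbb C^d$
are unit vectors and $a=|\langle X(\zeta)x,y\rangle|$, then both
$\|X(\zeta)x\|$ and $\|X(\zeta)^*y\|$ are at least $a$. Hence
\[
|\langle(X(\zeta)+wZ(\zeta))x,y\rangle|\le a+\tfrac12(1-a^2)\le1,
\qquad w\in\mathbb T,
\]
so Lemma \ref{lem:room} applies. Letting $\varepsilon\to0$ in that
lemma, and choosing $N$ sufficiently large each time, we obtain
$X_n\in\mathcal B$ and inner functions $\theta_n$ such that
$\|X_n-X-\theta_nZ\|_2\to0$ and $\theta_nZ\to0$ weakly. Then $X_n\to
X$ weakly and $\|X_n\|_2^2\to\|X\|_2^2+\|Z\|_2^2$. Continuity at $X$
forces $Z=0$.

As $E$ runs over the matrix units, we see that for almost every
$\zeta$ either $X(\zeta)^*X(\zeta)=I$ or $X(\zeta)X(\zeta)^*=I$. Since
$d\ge r$, the second relation implies the first.
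\end{proof}

\section{The structure of the parts of a bi-shift}

We can now state the analogue of the von Neumann--Wold theorem.

\begin{thm}\label{thm:wold}
Let $\mathbb V$ be a bi-isometry on $\mathfrak H$ with finite spectral
multiplicity $r$. The following conditions are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $\mathbb V$ is unitarily equivalent to a part of
$\mathbb S_{\mathfrak E}$ for some Hilbert space $\mathfrak E$.
\item[{\rm(2)}] $\mathbb V$ is regular.
\item[{\rm(3)}] $\mathbb V$ is unitarily equivalent to a part of
$\mathbb S_r$.
\item[{\rm(4)}] There is a subspace $\mathfrak
E\subset\widetilde{\mathfrak H}$ of dimension $r$ such that
\[
\widetilde{\mathfrak H}=\bigoplus_{\alpha\in\mathbb Z^2}
U^\alpha\mathfrak E,\qquad
\mathfrak H\subset\bigoplus_{\alpha_0,\alpha_1\ge0}U^\alpha\mathfrak E.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Condition (1) implies (2) by Proposition \ref{pro:regular}. Theorem
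\ref{thm:lifting}, with $d=r$, $\psi=1$ and $X_0=0$, shows that (2)
implies (3). If (3) holds, $\mathbb V$ is regular, and hence
$\widetilde{\mathfrak H}=L^2(\mathbb C^r)$ by Lemma \ref{lem:left}. An
isometry $X\in\mathcal I(\mathbb V,\mathbb S_r)$ is then a square
matrix function with unitary values. The image under $X^*$ of the
constant functions satisfies (4). Clearly (4) implies (1).
\end{proof}

Condition (4) is a Wold representation. Suppose that a stationary
random field on $\mathbb Z^2$, with finitely or countably many
components, has rank $r<\infty$ and is a quarter-plane moving average
of some family of white noises. Then it is a quarter-plane moving
average of $r$ white noises which lie in the closed linear span of the
field itself.

The equivalence of (1) and (3) is the analogue of the
Beurling--Lax--Halmos theorem.

\begin{cor}\label{cor:blh}
Let $\mathfrak M\subset H^2(\mathfrak E)$ be an invariant subspace of
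fiber dimension $r$, $0<r<\infty$. There are an invariant subspace
$\mathfrak M'\subset H^2(\mathbb C^r)$ and a measurable field of
isometries $\Phi(\zeta):\mathbb C^r\to\mathfrak E$ such that
$\mathfrak M=\Phi\mathfrak M'$. The field $\Phi$ is the boundary
function of a meromorphic function on $\mathbb D^2$.
\end{cor}

\begin{proof}
Let $X\in\mathcal I(\mathbb S_{\mathfrak E}|\mathfrak M,\mathbb S_r)$
be an isometry. Then $X(\zeta):\mathfrak M(\zeta)\to\mathbb C^r$ is
unitary, and we set $\mathfrak M'=X\mathfrak M$ and
$\Phi(\zeta)=X(\zeta)^*$. If the $r$ columns of $F$ belong to
$\mathfrak M$ and span its fibers, then $\Phi=F\,(XF)^{-1}$, and both
$F$ and $XF$ are analytic.
\end{proof}

The full strength of Theorem \ref{thm:lifting} allows us to prescribe
the position of the unitarily equivalent copy modulo $\mathfrak N$.
The next result applies, in particular, to any two similar invariant
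subspaces.

\begin{cor}
Let $\mathfrak M_1,\mathfrak M_2\subset H^2(\mathbb C^d)$ be nonzero
invariant subspaces, and assume that some operator in $\mathcal
I(\mathbb S_d|\mathfrak M_1,\mathbb S_d|\mathfrak M_2)$ has dense
range. For every $\mathfrak N$ satisfying \eqref{eq:psi} there is an
invariant subspace $\mathfrak M_3\subset H^2(\mathbb C^d)$ such that
$\mathbb S_d|\mathfrak M_3$ is unitarily equivalent to $\mathbb
S_d|\mathfrak M_1$ and $\mathfrak M_3\vee\mathfrak N=\mathfrak
M_2\vee\mathfrak N$.
\end{cor}

\begin{proof}
Let $X_0$ be a nonzero multiple of the given operator with
$\|X_0\|<1$. Take $\mathfrak M_3$ to be the range of an isometric
lifting of $P_{\mathfrak N^\perp}X_0$.
\end{proof}

\begin{rem}
Theorem \ref{thm:wold} can be read in the canonical model of
\cite{BDF}. If $V_0$ is a shift, then $\mathbb V$ consists of
multiplication by the variable and by an inner function $\Theta$, its
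characteristic function, on a vector-valued Hardy space of the disk.
The elements of $\mathcal I(\mathbb V,\mathbb S_r)$ are the analytic
Toeplitz operators $T_\Xi$ such that $\Xi(z)\Theta(z)=S\,\Xi(z)$,
where $S$ is the unilateral shift of multiplicity $r$. Let the
spectral multiplicity of $\mathbb V$ be $r<\infty$. By Proposition
\ref{pro:regular} and Theorem \ref{thm:wold}, $\Theta$ is the
characteristic function of a part of $\mathbb S_r$ if and only if this
linear equation has contractive solutions $\Xi_n$ with
$T_{\Xi_n}^*T_{\Xi_n}\to I$ strongly.
\end{rem}

In multiplicity one we can also say what happens in the absence of
regularity. Every absolutely continuous bi-isometry then has a largest
contractive image in the Hardy space.

\begin{thm}\label{thm:one}
Let $\mathfrak H\subset L^2$ be a nonzero invariant subspace, and let
$\mathbb V$ be multiplication by the two variables on $\mathfrak H$.
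There is a contraction $X_*\in\mathcal I(\mathbb V,\mathbb S_1)$ with
the following properties.
\begin{enumerate}
\item[{\rm(1)}] Every contraction $X\in\mathcal I(\mathbb V,\mathbb
S_{\mathfrak E})$ satisfies $\|Xh\|\le\|X_*h\|$ for all $h\in\mathfrak
H$.
\item[{\rm(2)}] $\rho(h)=\int|X_*h|\,dm$ for all $h\in\mathfrak H$.
\end{enumerate}
Moreover, $\mathbb V$ is similar to a part of a doubly commuting
bi-shift if and only if
\[
c=\inf\{\rho(h)/\|h\|_1:h\in\mathfrak H,\ h\ne0\}>0.
\]
In this case the least condition number of such a similarity is $1/c$,
and it is attained by $X_*$.
\end{thm}

\begin{proof}
Let $\omega$ be the least upper bound in $L^\infty$ of the moduli of
the contractions in $\mathcal I(\mathbb V,\mathbb S_1)$. It is the
pointwise supremum of countably many of them. We claim that
$\omega=|X_*|$ for one such contraction. This is clear if $\omega=0$.
Otherwise $Xh$ is a nonzero function in $H^2$ for some contraction $X$
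and some $h\in\mathfrak H$, so $\omega>0$ almost everywhere. Let
$\mathbb V'$ be multiplication by the variables on the closure of
$\omega\mathfrak H$ in $L^2$.

Given $\eta>0$, choose contractions $X_1,\dots,X_k\in\mathcal
I(\mathbb V,\mathbb S_1)$ and a measurable partition
$\Gamma_1,\dots,\Gamma_k$ of $\mathbb T^2$ such that
$|\sum_j\chi_{\Gamma_j}X_j|\ge(1-\eta)\omega$ outside a set of measure
$\eta$. The Fej\'er means $p_j$ of degree $N$ of the indicators
$\chi_{\Gamma_j}$ are nonnegative and add up to one. Therefore
\[
Y=(\zeta_0\zeta_1)^N\sum_{j=1}^kp_jX_j/\omega
\]
is a contraction in $\mathcal I(\mathbb V',\mathbb S_1)$. For large
$N$ we have $|Y|\ge1-2\eta$ outside a set of measure $2\eta$. Thus
$\mathbb V'$ is regular by Proposition \ref{pro:regular}, and Theorem
\ref{thm:wold} yields a unimodular function $J$ with $J\omega\mathfrak
H\subset H^2$. The claim holds with $X_*=J\omega$.

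If $X\in\mathcal I(\mathbb V,\mathbb S_{\mathfrak E})$ is a
contraction, then $|\langle X(\zeta),e\rangle|\le\omega(\zeta)$ almost
everywhere for each unit vector $e\in\mathfrak E$. Hence
$\|X(\zeta)\|\le\omega(\zeta)$ almost everywhere, which proves (1).
The two inequalities in (2) follow from the two parts of Lemma
\ref{lem:duality}. The moduli of the functions in $\mathfrak H$
approximate those of all functions in $\widetilde{\mathfrak H}$. By
(2), $c$ is therefore the essential infimum of $\omega$ on the set
where $\mathfrak H(\zeta)\ne\{0\}$, and this is also the lower bound
of the operator $X_*$. The last two assertions now follow from (1).
\end{proof}

\section{Examples}

Our first two examples rest on the lower semicontinuity of slice
norms, as in \cite[Section 3.5]{Rudin}. If $f\in H^2(\mathfrak E)$ has
the expansion $\sum_nf_n$ in homogeneous polynomials, then
\[
\int\|f(\xi,\xi t)\|^2\,dm_1(\xi)=\sum_n\|f_n(1,t)\|^2
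\]
for almost every $t\in\mathbb T$, and the right side is lower
semicontinuous in $t$. Fix a dense open set $O\subset\mathbb T$ with
$m_1(O)<1$. Define $w(\zeta)=1$ if $\zeta_1\overline{\zeta_0}\in O$,
and $w(\zeta)=2$ otherwise. No function $f\in H^2(\mathfrak E)$
satisfies $\|f\|=w$ almost everywhere, because a lower semicontinuous
function which equals $1$ on a dense set cannot take the value $4$.

\begin{example}
The bi-isometry on $\mathfrak H=wH^2\subset L^2$ is similar to
$\mathbb S_1$. In particular, the closures of the spaces $\mathfrak
R_N$ have zero intersection, so $\operatorname{dist}(h,\mathfrak
R_N)\to\|h\|$ in the Hilbert space norm. This bi-isometry is
nevertheless not unitarily equivalent to a part of any $\mathbb
S_{\mathfrak E}$, since the image of the vector $w$ would have
pointwise norm $w$. Thus the $L^1$ norm in the definition of
regularity cannot be replaced by the Hilbert space norm. More
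generally, no property preserved by similarity can replace condition
(2) in Theorem \ref{thm:wold}.
\end{example}

\begin{example}
The function $1/w$ is positive, bounded and lower semicontinuous. By
Rudin's theorem \cite[Section 3.5]{Rudin}, every function with these
properties is almost everywhere the modulus of an element of
$H^\infty$. Choose $\psi\in H^\infty$ with $|\psi|=1/w$. The invariant
subspace $\mathfrak N=\psi H^2$ contains no inner function, for if
$\psi f$ were inner we would have $|f|=w$. Hence the operator
$B=0:H^2\to\mathfrak N^\perp$ has no isometric lifting, although it
has a lifting of norm zero. The requirement $\psi\in\mathcal Q$ cannot
be omitted from Theorem \ref{thm:lifting}.
\end{example}

\begin{example}
The function $\Phi$ in Corollary \ref{cor:blh} cannot always be chosen
to be bounded and analytic. Let $f=z_0+z_1$, and consider the
invariant subspace
\[
\mathfrak M=\{h\oplus fh:h\in H^2\}\subset H^2(\mathbb C^2),
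\]
which has fiber dimension one. Suppose that $\mathfrak
M=\Phi\mathfrak M'$, where $\mathfrak M'\subset H^2$ and $\Phi$ is an
inner column. Then $\Phi=a\oplus fa$, with $a\in H^\infty$ and
$|a|^2=(1+|f|^2)^{-1}$. The function $1/a$ belongs to $\mathfrak M'$
and has bounded boundary values, so $a$ is invertible in $H^\infty$.
Consequently $\log|a|$ is a bounded pluriharmonic function, and its
Fourier coefficients at $(n,-n)$ vanish for $n\ne0$. This is
impossible, because on $\mathbb T^2$
\[
\log|a|=-\tfrac12\log\big(3+2\re(\zeta_0\overline{\zeta_1})\big)
\]
is a nonconstant function of $\zeta_0\overline{\zeta_1}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACD} O. P. Agrawal, D. N. Clark, and R. G. Douglas,
\emph{Invariant subspaces in the polydisk}, Pacific J. Math.
\textbf{121} (1986), 1--11.

\bibitem{Alek} A. B. Aleksandrov, \emph{Inner functions on compact
spaces}, Funct. Anal. Appl. \textbf{18} (1984), 87--98.

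\bibitem{BDF2} H. Bercovici, R. G. Douglas, and C. Foias,
\emph{Bi-isometries and commutant lifting}, Oper. Theory Adv. Appl.
\textbf{197}, Birkh\"auser, 2010, 51--76.

\bibitem{BDF} H. Bercovici, R. G. Douglas, and C. Foias,
\emph{Canonical models for bi-isometries}, Oper. Theory Adv. Appl.
\textbf{218}, Birkh\"auser, 2012, 177--205.

\bibitem{BCL} C. A. Berger, L. A. Coburn, and A. Lebow,
\emph{Representation and index theory for $C^*$-algebras generated by
commuting isometries}, J. Funct. Anal. \textbf{27} (1978), 51--99.

\bibitem{Bishop} E. Bishop, \emph{A general Rudin--Carleson theorem},
Proc. Amer. Math. Soc. \textbf{13} (1962), 140--143.

\bibitem{CG} B. J. Cole and T. W. Gamelin, \emph{Tight uniform
algebras and algebras of analytic functions}, J. Funct. Anal.
\textbf{46} (1982), 158--220.

\bibitem{DR} R. G. Douglas and W. Rudin, \emph{Approximation by inner
functions}, Pacific J. Math. \textbf{31} (1969), 313--320.

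\bibitem{DY} R. G. Douglas and K. Yan, \emph{On the rigidity of Hardy
submodules}, Integral Equations Operator Theory \textbf{13} (1990),
350--363.

\bibitem{GW} J. S. Geronimo and H. J. Woerdeman, \emph{Positive
extensions, Fej\'er--Riesz factorization and autoregressive filters in
two variables}, Ann. of Math. \textbf{160} (2004), 839--906.

\bibitem{Kirch} B. Kirchheim, \emph{Rigidity and geometry of
microstructures}, Lecture Notes \textbf{16}, Max Planck Institute for
Mathematics in the Sciences, Leipzig, 2003.

\bibitem{MMSS} A. Maji, A. Mundayadan, J. Sarkar, and T. R. Sankar,
\emph{Characterization of invariant subspaces in the polydisc}, J.
Operator Theory \textbf{82} (2019), 445--468.

\bibitem{Man} V. Mandrekar, \emph{The validity of Beurling theorems in
polydiscs}, Proc. Amer. Math. Soc. \textbf{103} (1988), 145--148.

\bibitem{Rudin} W. Rudin, \emph{Function theory in polydiscs}, W. A.
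Benjamin, New York, 1969.

\bibitem{SSW} J. Sarkar, A. Sasane, and B. D. Wick, \emph{Doubly
commuting submodules of the Hardy module over polydiscs}, Studia Math.
\textbf{217} (2013), 179--192.

\bibitem{Slo} M. S\l oci\'nski, \emph{On the Wold-type decomposition
of a pair of commuting isometries}, Ann. Polon. Math. \textbf{37}
(1980), 255--262.

\bibitem{Sol} A. R. Soltani, \emph{Extrapolation and moving average
representation for stationary random fields and Beurling's theorem},
Ann. Probab. \textbf{12} (1984), 120--132.

\bibitem{Yang} R. Yang, \emph{A brief survey on operator theory in
$H^2(\mathbb D^2)$}, arXiv:1810.00133.

\end{thebibliography}

\end{document}
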